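\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\newcommand{\ld}{\mathbin{\backslash}}
\newcommand{\rd}{\mathbin{/}}
\newcommand{\var}[1]{\mathsf{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\title{Kites and varieties of pseudo BL-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the lattice of varieties of pseudo BL-algebras generated by kites.
It is isomorphic to an explicit lattice of functions from a countable set of
shapes to varieties of $\ell$-groups, and it is a complete sublattice of the
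lattice of nontrivial subvarieties of the variety $\var{K}$ generated by all
kites. For pseudo MV-algebras this corrects a description given by Botur and
Kowalski. We also represent all perfect pseudo BL-algebras as generalised kites
and show that $\var{K}$ is finitely based. Finally, we characterise the
varieties generated by kites that are finitely based, and those whose nontrivial
subvarieties are all generated by kites.
\end{abstract}

\maketitle

\section{Introduction}

Kites are pseudo BL-algebras built by placing a power of the negative cone of an
$\ell$-group above a power of its positive cone. The prototype appeared in
Jipsen, Montagna~\cite{JM06}. The general construction is due to
Dvure\v{c}enskij, Kowalski~\cite{DK14}, who classified the subdirectly
irreducible kites and showed that the variety $\var{K}$ generated by all kites
is generated by the finite-dimensional ones. Our starting point is Botur,
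Kowalski~\cite{BK}, which treats the kites that are pseudo MV-algebras.
Extending Di Nola, Lettieri~\cite{DL94} and Di Nola, Dvure\v{c}enskij,
Tsinakis~\cite{DDT08}, that paper proves that perfect pseudo MV-algebras are
equivalent to $\ell$-groups with an automorphism. It then describes the lattice
of varieties generated by pseudo MV kites as
$\mathbf{1}\oplus(\Lambda^+(\var{LG})\times\mathbb{D})$, where
$\Lambda^+(\var{LG})$ consists of the nontrivial varieties of $\ell$-groups and
$\mathbb{D}$ is the divisibility lattice. This is offered as an answer to the
pseudo MV case of Questions~8.1 and~8.2 of~\cite{DK14}, and lifting the results
to pseudo BL-algebras is proposed as further work.

We carry out that lifting. The description has to be changed already for pseudo
MV-algebras. It misses the variety generated by the kites over $\mathbb{Z}$ of
dimensions $2$ and $3$ (Example~\ref{ex:counter}), and the true lattice is not
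isomorphic to the stated one (Corollary~\ref{cor:MV}). The right invariant is a
function, which we call a \emph{profile}. To each cycle, path and ray it assigns
the variety of $\ell$-groups that may be used in a kite of that shape.

Section~\ref{sec:perfect} represents every perfect pseudo BL-algebra by means of
its upper part, an $\ell$-group, and two residuated maps. In
Section~\ref{sec:partial} we deduce that $\var{K}$ is finitely based, and that
its nontrivial subvarieties correspond to the varieties of $\ell$-groups with a
\emph{partial} automorphism.

Section~\ref{sec:varieties} contains the main result, Theorem~\ref{thm:main}:
profiles classify the varieties generated by arbitrary kites, and these
varieties form a complete sublattice. The proof gives an equational base for
each of them, and we determine when a finite base exists.

In Section~\ref{sec:beyond} we turn to arbitrary subvarieties of $\var{K}$. We
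describe their lattice in terms of its pseudo MV part, and find exactly when
profiles account for all subvarieties of a given variety. We do not classify the
varieties of pseudo MV-algebras that are not generated by kites.

\section{Preliminaries}

Our references are~\cite{BS81} for universal algebra and~\cite{GJKO07} for
residuated lattices, and the notation is mostly that of~\cite{BK}. We write
$V(\mathcal{X})$ for the variety generated by $\mathcal{X}$, $\Lambda(\V)$ for
the lattice of subvarieties of $\V$, and $\Lambda^+(\V)$ for the set of
nontrivial ones. The lattice $\mathbb{D}$ is $\{0,1,2,\dots\}$ ordered by
divisibility, with $0$ on top. Subdirectly irreducible algebras are nontrivial.
All our algebras have lattice reducts, so J\'onsson's Lemma applies: the
subdirectly irreducible members of $V(\mathcal{X})$ lie in $HSP_U(\mathcal{X})$,
and those of $\V\vee\W$ lie in $\V$ or in $\W$.

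\subsection{Pseudo BL-algebras}
An \emph{FL$_w$-algebra} is a residuated lattice whose unit $1$ is its largest
element, with a constant $0$ for its least element. Its congruences correspond
to its normal filters. We put $x^-=0\rd x$ and $x^\sim=x\ld 0$, and freely use
the rules
$$
xy\ld z=y\ld(x\ld z),\quad (x\ld z)\rd y=x\ld(z\rd y),\quad
x\leq x^{\sim-},\quad x^{\sim-\sim}=x^\sim
$$
and their mirror images. An integral residuated lattice is \emph{divisible} if
$x(x\ld y)=x\wedge y=(y\rd x)x$, and \emph{prelinear} if
$(x\ld y)\vee(y\ld x)=1=(x\rd y)\vee(y\rd x)$. \emph{Pseudo BL-algebras} are the
divisible prelinear FL$_w$-algebras, and \emph{pseudo MV-algebras} are those
which also satisfy $x^{-\sim}=x=x^{\sim-}$.

Following~\cite{BK}, an FL$_w$-algebra $\mathbf{A}$ is \emph{perfect} if it has
a homomorphism $h$ onto the Boolean algebra $\mathbf{2}$ such that every element
of $J=h^{-1}(0)$ is below every element of $F=h^{-1}(1)$. We call the residuated
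lattice $\mathbf{F}$ the \emph{upper part} of $\mathbf{A}$. For $u,v\in J$ we
have $u\leq v^-$, so $uv=0$. Hence the term
$$
\beta(x)=(((x^2)^-)^2)^-,
$$
a variant of the term $2x^2$ familiar from perfect MV-algebras, takes the value
$1$ on $F$ and $0$ on $J$. In particular, homomorphisms between perfect algebras
preserve both parts.

\subsection{Lattice-ordered groups}
The variety of $\ell$-groups is $\var{LG}$, and its Abelian subvariety is
$\var{Ab}$. An \emph{ideal} is a normal convex $\ell$-subgroup, and the
\emph{monolith} of a subdirectly irreducible $\ell$-group is its least
nontrivial ideal. A term $w$ is a \emph{law} of a class if the class satisfies
$w=e$. Finitely many laws $w_i$ can be merged into one, $\bigvee|w_i|$. We need
the following facts, for which see~\cite{Dar95} unless another source is given.

\begin{prop}\label{prop:lg}
\leavevmode
\begin{enumerate}
\item The convex $\ell$-subgroups generated by sets $X$ and $Y$ of positive
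elements intersect in the one generated by $\{x\wedge y: x\in X,\ y\in Y\}$.
Pairwise orthogonal convex $\ell$-subgroups generate their direct sum.
\item The left cosets of a prime subgroup form a chain. The minimal prime
subgroups have trivial intersection.
\item Let $P$ be a cancellative monoid with no invertible element except $e$,
such that $xP=Px$ for all $x$. If the relation $y\in xP$ is a lattice order,
then $P$ with this order is the positive cone of an
$\ell$-group~\cite{Fuc63}. A map from a cone into an $\ell$-group that preserves
products and joins extends uniquely to a homomorphism of $\ell$-groups.
\item The cancellative divisible integral residuated lattices are exactly the
negative cones $\bL^-$ of $\ell$-groups~\cite{BCGJT03}.
\item $\var{Ab}=V(\mathbb{Z})$ is the least nontrivial variety of $\ell$-groups.
There is also a largest proper one~\cite{Hol76}.
\item If $\W$ is a variety of $\ell$-groups, then in any $\ell$-group the join
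of all convex $\ell$-subgroups belonging to $\W$ belongs to $\W$~\cite{Hol79}.
\end{enumerate}
\end{prop}

\section{Perfect pseudo BL-algebras}\label{sec:perfect}

The construction below is sketched in~\cite[Section~8.2]{BK} for the case where
$\mathbf{F}$ is a negative cone. We show that, with an arbitrary $\mathbf{F}$,
it yields all perfect divisible algebras.

\begin{defin}\label{def:datum}
A \emph{kite datum} $(\mathbf{F},\mathbf{M},l,r)$ consists of a divisible
integral residuated lattice $\mathbf{F}$, an $\ell$-group $\mathbf{M}$, and
surjective monoid homomorphisms $l,r\colon F\to M^-$ that have upper adjoints
$l^*,r^*$. Morphisms are pairs of homomorphisms commuting with $l,r,l^*,r^*$.
The algebra $\K(\mathbf{F},\mathbf{M},l,r)$ has universe $F\uplus M^+$, with
$M^+$ below $F$ and $0=e\in M^+$. On $F$ the operations are those of
$\mathbf{F}$. For $a\in F$ and $u,v\in M^+$ we put $u\odot v=0$,
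$u\ld a=a\rd u=1$, and
\begin{align*}
a\odot u&=l(a)u\vee e, & a\ld u&=l(a)^{-1}u, & v\rd u&=l^*(vu^{-1}\wedge e),\\
u\odot a&=u\,r(a)\vee e, & u\rd a&=u\,r(a)^{-1}, & u\ld v&=r^*(u^{-1}v\wedge e).
\end{align*}
\end{defin}

Since $l$ and $r$ are onto, $ll^*$ and $rr^*$ are the identity on $M^-$. The
negations are
\begin{equation}\label{eq:neg}
a^-=r(a)^{-1},\quad a^\sim=l(a)^{-1},\quad u^-=l^*(u^{-1}),\quad
u^\sim=r^*(u^{-1}).
\end{equation}

\begin{lemma}\label{lem:constr}
$\K(\mathbf{F},\mathbf{M},l,r)$ is a perfect divisible FL$_w$-algebra. It is a
pseudo BL-algebra if and only if $\mathbf{F}$ is prelinear.
\end{lemma}

\begin{proof}
A product of three elements, at least two of them in $M^+$, is $0$ under either
bracketing. If exactly one is in $M^+$, both bracketings give $l(ab)u\vee e$,
$l(a)u\,r(b)\vee e$ or $u\,r(ab)\vee e$, according to its position. Up to
symmetry, the nontrivial cases of residuation are
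$$
a\odot v\leq u\iff v\leq l(a)^{-1}u,\qquad
u\odot a\leq v\iff r(a)\leq u^{-1}v\wedge e,
$$
and those of divisibility are $a\odot(a\ld u)=u$ and
$u\odot(u\ld v)=u(u^{-1}v\wedge e)=u\wedge v$. Perfectness is clear.

Suppose $\mathbf{F}$ is prelinear. Put $a=u\ld v$, $b=v\ld u$ and $g=u^{-1}v$.
Then $r(b\ld a)\leq r(b)^{-1}r(a)=(g\vee e)(g\wedge e)=g$, so
$b\ld a\leq r^*(g\wedge e)=a$. Likewise $a\ld b\leq b$, whence $a\vee b=1$. The
other division is symmetric, and the converse is trivial.
\end{proof}

\begin{theorem}\label{thm:rep}
$\K$ is an equivalence between kite data and perfect divisible FL$_w$-algebras.
Perfect pseudo BL-algebras correspond to the data with $\mathbf{F}$ prelinear.
\end{theorem}

\begin{proof}
Let $\mathbf{A}$ be perfect and divisible. Below, $a,b$ range over $F$ and
$u,v,w$ over $J$. Since $u\leq a$, divisibility gives
\begin{equation}\label{eq:div}
(u\rd a)a=u=a(a\ld u).
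\end{equation}
Suppose $u\leq w$ and put $a=w\ld u$. Then $u=wa$, so $u^\sim=a\ld w^\sim$. As
$w^\sim\leq a$, we get $au^\sim=w^\sim$, and so
\begin{equation}\label{eq:up}
u^{\sim-}\rd a=0\rd(au^\sim)=w^{\sim-}.
\end{equation}
For $w=u^{\sim-}$ this reads $w\rd a=w$, whence $u=wa=(w\rd a)a=w$. Thus
$u^{\sim-}=u$, and by symmetry $u^{-\sim}=u$.

Define $u+v=u\rd v^\sim$. Writing $u=u^-\ld 0$ and $v=0\rd v^\sim$, we see that
also $u+v=u^-\ld v$. In the same way,
\begin{equation}\label{eq:plus}
u\rd a=u^-\ld a^-=u+a^-,\qquad a\ld u=a^\sim\rd u^\sim=a^\sim+u.
\end{equation}
The operation $+$ is associative, since both bracketings of $u+v+w$ equal
$u^-\ld v\rd w^\sim$. It has $0$ as its unit, and it is cancellative
by~\eqref{eq:div}. Clearly $u,v\leq u+v$. Conversely, if $u\leq w$, then
$w\in u+J$ by~\eqref{eq:up} and~\eqref{eq:plus}, and symmetrically $w\in J+u$.
By Proposition~\ref{prop:lg}(3), $J$ with its given order is the positive cone
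of an $\ell$-group $\mathbf{M}$, which we write multiplicatively.

Put $r(a)=(a^-)^{-1}$ and $l(a)=(a^\sim)^{-1}$. By~\eqref{eq:plus},
$(ab)^-=b^-\rd a=b^-+a^-$, so $r$ is a monoid homomorphism. It is onto $M^-$
because $r(u^\sim)=u^{-1}$. It has an upper adjoint because
$$
r(a)\leq u^{-1}\iff u\leq a^-\iff a\leq u^\sim.
$$
By~\eqref{eq:plus} again, $v\rd a=v\,r(a)^{-1}$. So the product of $u$ and $a$
in $\mathbf{A}$ is below $v$ if and only if $u\,r(a)\vee e\leq v$, and hence
this product is $u\odot a$. The case of $l$ is symmetric. Thus $\mathbf{A}$ and
$\K(\mathbf{F},\mathbf{M},l,r)$ have the same order and multiplication, and
therefore the same divisions.

A morphism of data clearly induces a homomorphism. Conversely, in
$\K(\mathbf{F},\mathbf{M},l,r)$ the group product of $u,v\in M^+$ is
$u\rd v^\sim$, and $l,r,l^*,r^*$ are recovered from~\eqref{eq:neg}. So by
Proposition~\ref{prop:lg}(3) every homomorphism comes from a unique morphism of
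data. Lemma~\ref{lem:constr} completes the proof.
\end{proof}

\section{Kites and partial automorphisms}\label{sec:partial}

A \emph{projection} of an $\ell$-group $\bL$ is an endomorphism of the form
$(x,y)\mapsto(x,e)$ for some direct decomposition of $\bL$. An endomorphism $p$
is a projection if and only if $p^2=p$ and $p(x)\leq x$ for all $x\geq e$.
Indeed, under these conditions, if $e\leq y\leq z=p(z)$, then $p(y)\leq y$ and
$p(zy^{-1})\leq zy^{-1}$, so $p(y)=y$. Thus the image of $p$ is convex, and it
is a direct complement of the kernel.

\begin{defin}
$\var{LGP}$ is the class of algebras $\bX=(\bL,\lambda,\mu)$, where $\lambda$
and $\mu$ are endomorphisms of an $\ell$-group $\bL$ such that
$\lambda\mu\lambda=\lambda$, $\mu\lambda\mu=\mu$, and $\lambda\mu$, $\mu\lambda$
are projections. Its subclass $\var{LGA}$ is defined by
$\lambda\mu=\mu\lambda=id$. We put
$$
\K(\bX)=\K(\bL^-,\lambda(\bL),\lambda,\lambda\mu).
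$$
\end{defin}

So $\var{LGP}$ is a finitely based variety. Its members are $\ell$-groups with
an isomorphism between two direct factors, and their congruences correspond to
the \emph{invariant} ideals, those closed under $\lambda$ and $\mu$. In the
datum defining $\K(\bX)$, the adjoint $l^*$ is $\mu$ and $r^*$ is the inclusion.
Hence for $a\in L^-$ we have
\begin{equation}\label{eq:dn}
a^{\sim\sim}=\lambda(a),\quad a^{--}=\mu(a),\quad
a^{-\sim}=\lambda\mu(a),\quad a^{\sim-}=\mu\lambda(a).
\end{equation}
In particular, $\K(\bX)$ is a pseudo MV-algebra if and only if
$\bX\in\var{LGA}$, and then it is the algebra $\K(\bL,\lambda)$ of~\cite{BK}.

Let $I$ be a set with a partial injection $\alpha$, and let $\bG$ be an
$\ell$-group. We regard $\bG^I$ as a member of $\var{LGP}$ by putting
$$
\lambda(x)(i)=x(\alpha(i)),\qquad \mu(x)(i)=x(\alpha^{-1}(i)),
$$
with value $e$ where the right-hand side is undefined. The algebras $\K(\bG^I)$
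are exactly the \emph{kites} of~\cite{DK14}. Namely, for the kite given there by
injections $\lambda',\rho'\colon J\to I$, take $\alpha=\lambda'\rho'^{-1}$ and
identify $J$ with the domain of $\alpha$. We call $\bG^I$ a kite as well.

A kite $\bG^I$ is the direct product of the kites over the connected components
of $I$. Up to isomorphism, each component is one of the following
\emph{shapes}, with $\alpha(i)=i+1$:
\begin{itemize}
\item the \emph{cycles} $Z_n=\mathbb{Z}/n\mathbb{Z}$ for $n\geq 0$, so that
$Z_0=\mathbb{Z}$;
\item the \emph{paths} $I_n=\{0,\dots,n-1\}$ for $n\geq 1$;
\item the \emph{rays} $I_+=\{0,1,2,\dots\}$ and $I_-=\{\dots,-2,-1,0\}$.
\end{itemize}
This is the list that occurs in~\cite[Section~5]{DK14}. We will use the terms
$$
\iota(x)=x\cdot\mu\lambda(x)^{-1},\qquad \tau(x)=x\cdot\lambda\mu(x)^{-1}.
$$
In $\bG^S$, for a shape $S$, the term $\iota$ keeps the first coordinate, if
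there is one, and sets all other coordinates to $e$. The term $\tau$ does the
same for the last coordinate.

\begin{defin}
Let $S$ be a shape and $\bG$ a subdirectly irreducible $\ell$-group. The kite
$\bG^S$ is a \emph{hull} of its subalgebra $\bX=(\bL,\lambda,\mu)$ if $L$
projects onto every coordinate and
\begin{enumerate}
\item if $S=Z_n$, then $\lambda$ has order $n$ on $L$ (infinite order if $n=0$);
\item if $S$ is a path or a ray, then $L$ contains all elements of finite
support.
\end{enumerate}
\end{defin}

Such a kite is its own hull. It is also subdirectly irreducible, as observed
in~\cite{DK14}. Indeed, a nontrivial invariant ideal contains an element
supported at a single point, so it contains the monolith of $\bG$ at that point,
and hence at every point.

\begin{lemma}\label{lem:hull}
Up to isomorphism, every subdirectly irreducible $\bX\in\var{LGP}$ has a hull.
\end{lemma}

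\begin{proof}
Take $c\neq e$ in the least nontrivial invariant ideal. Let $h\colon\bL\to\bG$
be the quotient map by an ideal of $\bL$ maximal among those omitting $c$. Then
$\bG$ is subdirectly irreducible.

Let $g\colon\bL\to\bG$ be any surjective homomorphism. It sends complementary
direct factors to orthogonal ideals, one of which must be trivial. So for each
projection $p$, either $gp$ is trivial or $gp=g$. If
$g\lambda=g\lambda\mu\lambda$ is nontrivial, it follows that $g\lambda\mu=g$,
and so $g\lambda$ is onto. The same holds with $\lambda$ and $\mu$ interchanged.

For $i\geq0$ put $h_i=h\lambda^i$ and $h_{-i}=h\mu^i$. The set $S$ of those $i$
for which $h_i$ is nontrivial is an interval of $\mathbb{Z}$ containing $0$. By
the previous paragraph and induction on $|i|$, for every $i\in S$ the map $h_i$
is onto, $h_i\lambda=h_{i+1}$ and $h_i\mu=h_{i-1}$. Hence
$x\mapsto(h_i(x))_{i\in S}$ is a homomorphism from $\bX$ to $\bG^S$. It is
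injective because $h(c)\neq e$.

If $S=\mathbb{Z}$, then $\lambda$ is an automorphism. If its order is a finite
number $n$, all elements of $L$ are $n$-periodic, and we replace $S$ by $Z_n$.
If $S$ has a first point, then applying $\iota$ shows that $L$ contains all
elements supported at that point. Applying powers of $\mu$ and taking products
gives all elements of finite support. If $S$ has a last point, use $\tau$ and
$\lambda$ instead.
\end{proof}

Put $\hat x=x\vee\beta(x)^-$ and consider the following finite set of identities.
\begin{itemize}
\item[(K1)] $\beta(x)\vee\beta(x)^-=1$ and $\beta(x)\wedge\beta(x)^-=0$.
\item[(K2)] $\beta$ preserves each basic operation, including the constants.
\item[(K3)] $x\wedge\beta(x)^-\leq\hat y$.
\item[(K4)] $\hat x\hat y\rd\hat y=\hat x=\hat y\ld\hat y\hat x$.
\end{itemize}

\begin{theorem}\label{thm:K}
Let $\var{K}$ be the variety generated by all kites $\K(\bG^I)$.
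\begin{enumerate}
\item $\var{K}$ consists of the divisible FL$_w$-algebras satisfying
\textup{(K1)--(K4)}. Its subdirectly irreducible members are perfect.
\item $\K$ is an equivalence between $\var{LGP}$ and the perfect members of
$\var{K}$.
\item There is a lattice isomorphism $\Lambda(\var{LGP})\to\Lambda^+(\var{K})$
sending $V(\mathcal{X})$ to $V(\K(\mathcal{X}))$ for every nonempty class
$\mathcal{X}$. A variety is finitely based if and only if its image is.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that a perfect divisible algebra $\K(\mathbf{F},\mathbf{M},l,r)$
with $\mathbf{F}$ cancellative has the form $\K(\bX)$. Write $\mathbf{F}=\bL^-$.
Having an upper adjoint, $r$ preserves joins, so it extends to a surjective
homomorphism $r\colon\bL\to\mathbf{M}$. Let $N$ be its kernel. For $a\in L^-$
put $a'=r^*r(a)$, so that $a\in a'N$. If $k\in N^-$, then $a'\vee k\in N$, so
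the element $a'(a'\vee k)^{-1}$ of $L^-$ has the same image as $a'$. It is
therefore below $a'$, which forces $a'\vee k=e$. Thus $a'$ lies in the polar
$N^\perp$, and $\bL=N^\perp\times N$. Let $\bar r\colon\mathbf{M}\to N^\perp$ be
the inverse of $r$ on $N^\perp$, and define $\bar l$ similarly. Put
$\lambda=\bar rl$ and $\mu=\bar lr$. Then $\lambda\mu=\bar rr$ and
$\mu\lambda=\bar ll$ are projections, and $\bX=(\bL,\lambda,\mu)\in\var{LGP}$.
Identifying $\mathbf{M}$ with $\lambda(\bL)$ via $\bar r$, we obtain the datum
of $\K(\bX)$.

Next, a homomorphism $\K(\bX)\to\K(\bY)$ is determined by its restriction to the
upper part, since $u=u^{\sim-}$ on the lower part. By~\eqref{eq:dn}, this
restriction extends to a unique homomorphism $\bX\to\bY$. So $\K$ is full and
faithful. It clearly preserves and reflects injectivity and surjectivity, and
commutes with ultraproducts. Also, $\K(\prod\bX_i)$ embeds in $\prod\K(\bX_i)$
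for a nonempty family. With Lemma~\ref{lem:hull} this gives
$\K(\bX)\in\var{K}$ for all $\bX\in\var{LGP}$.

Every perfect algebra satisfies (K1)--(K3), and it satisfies (K4) exactly when
its upper part is cancellative. So kites satisfy (K1)--(K4). Conversely, let
$\mathbf{A}$ be a subdirectly irreducible divisible FL$_w$-algebra satisfying
them. Put $b=\beta(x)$ and $c=b^-$. By (K1), $by=by(b\vee c)=byb$ and similarly
$yb=byb$ for all $y$. So $b$ is a central idempotent, and likewise $c$. Their
up-sets are normal filters meeting in $\{1\}$. Hence $b=1$, or else $c=1$ and
$b=0$. By (K2) and (K3), $\beta$ witnesses that $\mathbf{A}$ is perfect. By (K4)
and the first paragraph, $\mathbf{A}$ has the form $\K(\bX)$, so it lies in
$\var{K}$. This proves (1), and (2) follows.

For $\V\in\Lambda^+(\var{K})$ let $\V^\circ=\{\bX:\K(\bX)\in\V\}$. This is a
variety, and $\V=V(\K(\V^\circ))$ by (1) and (2). Now let
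$\U\in\Lambda(\var{LGP})$. Subalgebras and nontrivial images of perfect members
of $\var{K}$ are perfect, since $\beta$ takes only the values $0,1$ in them. So,
up to isomorphism, $\K(\U)$ is closed under ultraproducts, subalgebras and
nontrivial images. By J\'onsson's Lemma, any $\K(\bX)\in V(\K(\U))$ is a
subdirect product of algebras $\K(\bY_i)$ with $\bY_i\in\U$. Then $\bX$ embeds
in $\prod\bY_i$. Thus $V(\K(\U))^\circ=\U$, and we have mutually inverse
monotone maps. They match $V(\mathcal{X})$ with $V(\K(\mathcal{X}))$, because
$\mathcal{X}\subseteq\V^\circ$ if and only if $\K(\mathcal{X})\subseteq\V$.

Finally, a subvariety of a finitely based variety is finitely based if and only
if, whenever it is an intersection of subvarieties, it is the intersection of
finitely many of them. This property is preserved by the isomorphism.
\end{proof}

\section{Varieties generated by kites}\label{sec:varieties}

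By Theorem~\ref{thm:K}(3) we may work in $\var{LGP}$ from now on. Its trivial
subvariety corresponds to Boolean algebras, and $\var{LGA}$ corresponds to the
variety $\var{P\Psi MV}$ generated by the perfect pseudo MV-algebras.

\begin{defin}\label{def:profile}
A \emph{profile} is a map $f$ from the set of shapes to $\Lambda(\var{LG})$ such
that:
\begin{itemize}
\item[(P1)] $f(Z_n)\subseteq f(Z_m)$ whenever $m\mid n$, and
$f(I_+)\vee f(I_-)\subseteq f(Z_0)$;
\item[(P2)] each law of $f(Z_0)$ is a law of $f(Z_n)$ for all but finitely many
$n$;
\item[(P3)] each law of $f(I_+)$, and each law of $f(I_-)$, is a law of $f(I_n)$
for all but finitely many $n$.
\end{itemize}
Profiles are ordered pointwise. For a profile $f$ and a variety
$\V\subseteq\var{LGP}$ we put
$$
\V_f=V\{\bG^S: S\text{ a shape},\ \bG\in f(S)\},\qquad
f_\V(S)=\{\bG\in\var{LG}:\bG^S\in\V\}.
$$
\end{defin}

The reason for these conditions is that a term sees only a bounded part of a
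shape.

\begin{lemma}\label{lem:local}
For each term $t$ of $\var{LGP}$ and each shape $S$ there is a finite set $t[S]$
of $\ell$-group terms such that, for every $\ell$-group $\bG$, the following are
equivalent.
\begin{enumerate}
\item $t$ is a law of $\bG^S$.
\item $t$ is a law of the subalgebra of elements of finite support.
\item All members of $t[S]$ are laws of $\bG$.
\end{enumerate}
Moreover, $t[Z_0]\subseteq t[I_+]\cap t[I_-]$, and for all sufficiently large
$n$ we have $t[Z_n]=t[Z_0]$ and $t[I_n]=t[I_+]\cup t[I_-]$.
\end{lemma}

\begin{proof}
Pushing $\lambda$ and $\mu$ down to the variables, write $t$ as an $\ell$-group
term in expressions $\omega(x_j)$, where each $\omega$ is a word in
$\lambda,\mu$ of length at most $d$. Such a word describes a walk from a point
$i\in S$, with a step forward for each $\lambda$ and a step back for each $\mu$.
The value $\omega(x_j)(i)$ is $e$ if the walk leaves $S$, and otherwise it is
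the value of $x_j$ at the end of the walk. So the $i$-th coordinate of $t$ is an
$\ell$-group term $t_i$ in the independent variables $x_j(i')$, with $i'$ at
distance at most $d$ from $i$. Up to renaming variables, $t_i$ depends only on
the isomorphism type of the neighbourhood of $i$ of radius $d$. Let $t[S]$
contain one such term for each type occurring in $S$. The equivalence follows.

The only neighbourhood type of $Z_0$ occurs in both rays. For $n\geq 2d+2$ it is
also the only type of $Z_n$, and the types of $I_n$ are exactly those of the two
rays together.
\end{proof}

\begin{lemma}\label{lem:isprofile}
For every variety $\V\subseteq\var{LGP}$, the map $f_\V$ is a profile.
\end{lemma}

\begin{proof}
The class $f_\V(S)$ is the variety defined by the sets $t[S]$, where $t$ ranges
over the laws of $\V$. If $m\mid n$, then $\bG^{Z_m}$ embeds in $\bG^{Z_n}$ as
the $m$-periodic elements. Together with $t[Z_0]\subseteq t[I_\pm]$ this gives
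(P1). By compactness, a law of $f_\V(Z_0)$ follows from finitely many of the
sets $t[Z_0]$, and these equal $t[Z_n]$ for large $n$. This gives (P2), and (P3)
is obtained in the same way.
\end{proof}

To a profile $f$ we attach four families of identities. Here $w$ is an
$\ell$-group term and $y_m,z_m$ are new variables.
\begin{itemize}
\item[(E1)] $\iota\lambda^{n-1}\tau(w)=e$, where $w$ is a law of $f(I_n)$.
\item[(E2)] $\iota\lambda^k(w)=e$, where $w$ is a law of $f(I_+)$.
\item[(E3)] $\tau\mu^k(w)=e$, where $w$ is a law of $f(I_-)$.
\item[(E4)] $|\lambda^k(w)|\wedge\bigwedge_{m\in D}
z_m^{-1}|y_m^{-1}\lambda^m(y_m)|z_m=e$, where $w$ is a law of $f(Z_0)$ and $D$
is the set of all $m\geq1$ such that $w$ is not a law of $f(Z_m)$.
\end{itemize}
In (E2)--(E4), $k$ is any number such that $w$ is a law of $f(I_n)$ for all
$n>k$. Such a number exists by (P1) and (P3), and $D$ is finite by (P2).

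\begin{lemma}\label{lem:key}
Let $f$ be a profile and let $\bX$ be subdirectly irreducible, with hull
$\bG^S$. The following are equivalent.
\begin{enumerate}
\item $\bX\in\V_f$.
\item $\bX$ satisfies \textup{(E1)--(E4)}.
\item $\bG\in f(S)$.
\end{enumerate}
In particular, \textup{(E1)--(E4)} is an equational base for $\V_f$ relative to
$\var{LGP}$.
\end{lemma}

\begin{proof}
Clearly (3) implies (1). For (1) $\Rightarrow$ (2) we check the identities in a
generator $\mathbf{H}^T$, where $\mathbf{H}\in f(T)$. They hold if $w$ is a law
of $\mathbf{H}$, so assume it is not. In (E1) this gives $T\neq I_n$, and then
$\iota\lambda^{n-1}\tau$ is trivial. In (E2), either $T$ has no first point and
$\iota$ is trivial, or $T=I_n$ with $n\leq k$ and $\lambda^k$ is trivial. The
case of (E3) is symmetric. In (E4), either $T=I_n$ with $n\leq k$, or $T=Z_m$
with $m\in D$ and $\lambda^m=id$. In both cases one of the terms of the meet
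is $e$.

For (2) $\Rightarrow$ (3), let $w$ be a law of $f(S)$. If $S$ is a path or a
ray, the corresponding identity among (E1)--(E3) says that one fixed coordinate
of $w$ is always $e$ in $\bX$. Since $L$ projects onto that coordinate, $w$ is a
law of $\bG$.

Let $S=Z_n$. By (P1), $w$ is a law of $f(Z_0)$, so (E4) applies, and no $m\in D$
is a multiple of $n$. Hence $\lambda^m\neq id$ on $L$ for $m\in D$. Let $N_m$ be
the convex $\ell$-subgroup of $\bL$ generated by all conjugates of the elements
$|y^{-1}\lambda^m(y)|$. Let $N$ be the one generated by the values of $|w|$;
these are also the values of $|\lambda^k(w)|$, as $\lambda$ is an automorphism.
All these subgroups are invariant ideals, and each $N_m$ with $m\in D$ is
nontrivial. By (E4) and Proposition~\ref{prop:lg}(1), the intersection
$N\cap\bigcap_{m\in D}N_m$ is trivial. As $\bX$ is subdirectly irreducible, $N$
is trivial. So $w$ is a law of $\bL$, and hence of $\bG$.
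\end{proof}

\begin{theorem}\label{thm:main}
The maps $f\mapsto\V_f$ and $\V\mapsto f_\V$ are mutually inverse isomorphisms
between the lattice of profiles and the lattice of varieties generated by kites.
The latter is a complete sublattice of
$\Lambda(\var{LGP})\cong\Lambda^+(\var{K})$. Arbitrary meets and finite joins of
profiles are computed pointwise.
\end{theorem}

\begin{proof}
Both maps are monotone. Every kite is a product of kites over shapes, and these
are among its homomorphic images. So $\V=\V_{f_\V}$ whenever $\V$ is generated
by kites. Now let $f$ be a profile. If $\bG$ is subdirectly irreducible, then so
is $\bG^S$, and by Lemma~\ref{lem:key} we have $\bG^S\in\V_f$ if and only if
$\bG\in f(S)$. Thus the varieties $f_{\V_f}(S)$ and $f(S)$ have the same
subdirectly irreducible members, and $f_{\V_f}=f$.

A join of varieties generated by kites is generated by kites, and so is
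$\var{LGP}$, by Lemma~\ref{lem:hull}. Let $\V=\bigcap_j\V_{f_j}$. Then
$f=f_\V$ is a profile, and $f(S)=\bigcap_jf_j(S)$ for every $S$. Let $\bX\in\V$
be subdirectly irreducible, with hull $\bG^S$. By Lemma~\ref{lem:key},
$\bG\in f_j(S)$ for all $j$, so $\bX\in\V_f$. Hence $\V=\V_f$.

Finally, for subdirectly irreducible $\bG$, the kite $\bG^S$ lies in
$\V_f\vee\V_g$ if and only if it lies in $\V_f$ or in $\V_g$. So the profile of
$\V_f\vee\V_g$ is the pointwise join of $f$ and $g$.
\end{proof}

\begin{cor}\label{cor:MV}
The varieties generated by pseudo MV kites form a complete sublattice
$\mathbb{K}$ of $\Lambda^+(\var{P\Psi MV})$. It is isomorphic to the lattice of
order-reversing maps $f\colon\mathbb{D}\to\Lambda(\var{LG})$ such that
$$
f(0)=\bigcap_{k\geq1}\ \bigvee_{n\geq k}f(n),
$$
where $\geq$ is the usual order. It is not isomorphic to
$\mathbf{1}\oplus(\Lambda^+(\var{LG})\times\mathbb{D})$.
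\end{cor}

\begin{proof}
The relevant profiles are those that are trivial on paths and rays. By
compactness, a law holds in the intersection of a descending chain of varieties
if and only if it holds in one of them. So, given (P1), condition (P2) is
equivalent to the displayed equality.

Suppose $f\vee g$ is the top of $\mathbb{K}$. Then $f(0)\vee g(0)=\var{LG}$. By
Proposition~\ref{prop:lg}(5) one of the two, say $f(0)$, is $\var{LG}$, and then
$f$ is the top. In contrast, the top of
$\mathbf{1}\oplus(\Lambda^+(\var{LG})\times\mathbb{D})$ is the join of the
smaller elements $(\var{LG},1)$ and $(\var{Ab},0)$.
\end{proof}

The varieties listed in~\cite[Theorems~8 and~10]{BK} are those whose map takes
one value $\W$ on the divisors of some $n$ and is trivial elsewhere. Here is a
direct check that there are others.

\begin{example}\label{ex:counter}
The variety generated by $\mathbb{Z}^{Z_2}$ and $\mathbb{Z}^{Z_3}$ satisfies
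$$
|x^{-1}\lambda^2(x)|\wedge|y^{-1}\lambda^3(y)|=e.
$$
This fails in $\mathbb{Z}^{Z_6}$ when $x=y$ is the characteristic function of a
point. But every variety on the list of~\cite{BK} that contains the first two
kites contains the third.
\end{example}

The faulty step is in~\cite[Lemma~18]{BK}, where a variety of dimension $n$
generated by kites is taken to be generated by kites over $Z_n$. The complete
sublattice assertion~\cite[Theorem~9]{BK} was derived from that lemma;
Corollary~\ref{cor:MV} shows that it is nevertheless true.

Lemmas~\ref{lem:local} and~\ref{lem:key} also settle the finite basis problem.

\begin{theorem}\label{thm:fb}
The variety $\V_f$ is finitely based if and only if every $f(S)$ is finitely
based and, for all but finitely many $n$,
$$
f(Z_n)=f(Z_0)\qquad\text{and}\qquad f(I_n)=f(I_+)\cap f(I_-).
$$
\end{theorem}

\begin{proof}
If $\V_f$ is defined in $\var{LGP}$ by one law $t$, then $f(S)$ is defined by
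$t[S]$, and the conditions follow from Lemma~\ref{lem:local}.

Conversely, suppose the equalities hold for $n>k$. For each shape $T$ among
$Z_0,\dots,Z_k$, $I_1,\dots,I_k$, $I_+$, $I_-$, choose a law $w_T$ defining
$f(T)$. Take the corresponding instance of (E1)--(E4); our $k$ is admissible in
each of (E2)--(E4). These finitely many identities hold in $\V_f$. Let $\bX$ be
a subdirectly irreducible algebra satisfying them, with hull $\bG^S$.

If $S$ is on the list, the proof of Lemma~\ref{lem:key} gives $\bG\in f(S)$. The
same proof works for $S=Z_n$ with $n>k$, since $w_{Z_0}$ defines $f(Z_n)$. If
$S=I_n$ with $n>k$, the chosen instances of (E2) and (E3) show that $w_{I_+}$
and $w_{I_-}$ are laws of $\bG$, so again $\bG\in f(S)$. In all cases
$\bX\in\V_f$.
\end{proof}

\begin{example}
The profile of $V(\mathbb{Z}^{I_+})$ is $\var{Ab}$ on $I_+$ and on all cycles,
and trivial elsewhere; similarly for $I_-$. By Theorem~\ref{thm:fb}, both
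varieties are finitely based, but their join is not. So there are two finitely
based varieties of pseudo BL-algebras whose join is not finitely based.
\end{example}

\section{Varieties not generated by kites}\label{sec:beyond}

Not every subvariety of $\var{LGP}$ is generated by kites; an example is given
in~\cite[Lemma~20]{BK}. We first show that all failures come from $\var{LGA}$.

\begin{theorem}\label{thm:all}
The lattice $\Lambda(\var{LGP})\cong\Lambda^+(\var{K})$ is isomorphic to the
componentwise ordered set of pairs $(\U,g)$, where
\begin{enumerate}
\item $\U\in\Lambda(\var{LGA})\cong\Lambda^+(\var{P\Psi MV})$,
\item $g$ is a map from paths and rays to $\Lambda(\var{LG})$ satisfying
\textup{(P3)},
\item $\bG^{Z_0}\in\U$ for all $\bG\in g(I_+)\cup g(I_-)$.
\end{enumerate}
The pair of $\V$ consists of $\V\cap\var{LGA}$ and the restriction of $f_\V$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:isprofile}, the pair of $\V$ satisfies (1)--(3). A subdirectly
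irreducible algebra lies in $\var{LGA}$ exactly when its hull is over a cycle.
Otherwise it has the same laws as its hull, by Lemma~\ref{lem:local}. So the
pair of $\V$ determines the subdirectly irreducible members of $\V$, and our map
preserves and reflects the order.

Given $(\U,g)$, extend $g$ to a profile $f$ by putting
$f(Z_n)=g(I_+)\vee g(I_-)$ for all $n$. Let $\V=\U\vee\V_f$. By (3) we have
$f(Z_n)\subseteq f_\U(Z_0)\subseteq f_\U(Z_n)$, so Lemma~\ref{lem:key} gives
$\V_f\cap\var{LGA}\subseteq\U$. By J\'onsson's Lemma, $\V\cap\var{LGA}=\U$. If
$S$ is a path or a ray and $\bG$ is subdirectly irreducible, then
$\bG^S\notin\U$. Hence $\bG^S\in\V$ if and only if $\bG^S\in\V_f$, that is, if
and only if $\bG\in g(S)$. So $(\U,g)$ is the pair of $\V$.
\end{proof}

For instance, the varieties $V(\K(\mathbb{Z}^{I_n}))$ were shown in~\cite{DK14}
to cover the variety of Boolean algebras. By Theorem~\ref{thm:all}, they are the
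only covers in $\var{K}$ that do not consist of pseudo MV-algebras.

Next we determine when Theorem~\ref{thm:main} describes the whole subvariety
lattice of $\V_f$. We need an algebraic analogue of the Rokhlin towers of
ergodic theory.

\begin{lemma}\label{lem:tower}
Let $(\bL,\lambda,\mu)\in\var{LGA}$ and $n\geq2$. Let $Q$ be a minimal prime
subgroup with $\lambda^j(Q)\neq Q$ for $0<j<n$. Then there is $x>e$ such that
$x,\lambda(x),\dots,\lambda^{n-1}(x)$ are pairwise orthogonal.
\end{lemma}

\begin{proof}
For $0<|j|<n$ the minimal primes $\lambda^j(Q)$ and $Q$ are incomparable, so we
can pick a positive element of $\lambda^j(Q)\setminus Q$. The meet $a$ of these
elements is not in $Q$, while $b=\bigvee_{0<|j|<n}\lambda^j(a)$ is. So
$x=ab^{-1}\vee e>e$. For $0<j<n$ we have $b\geq\lambda^j(a)$ and
$\lambda^j(b)\geq a$. Putting $g=a\lambda^j(a)^{-1}$, we get $x\leq g\vee e$ and
$\lambda^j(x)\leq g^{-1}\vee e$. Hence $x\wedge\lambda^j(x)=e$.
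\end{proof}

\begin{theorem}\label{thm:hered}
Every subvariety of $\V_f$ is generated by kites if and only if
\begin{enumerate}
\item $f(Z_0)$ is trivial, and
\item for each $n\geq2$, every subdirectly irreducible member of $f(Z_n)$
belongs to the variety generated by its monolith.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, a variety is generated by kites if and only if it
contains the hulls of its subdirectly irreducible members.

Suppose (1) fails. Then $\V_f$ contains $\mathbb{Q}^{Z_0}$, and so it contains
$\mathbb{Q}$ with the doubling automorphism, which is the example of~\cite{BK}.
This algebra satisfies $\lambda(x)=x^2$. In a nontrivial kite that identity
fails for any $x\neq e$ supported at one point. So this algebra generates a
variety that is not generated by kites.

Suppose (2) fails. Take a subdirectly irreducible $\bG\in f(Z_n)$, with $n\geq2$
and monolith $H$, and a law $w$ of $H$ that fails in $\bG$. Let $\bX$ be the
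subalgebra of $\bG^{Z_n}$ consisting of the elements whose coordinates are all
congruent modulo $H$. A nontrivial invariant ideal $N$ of $\bX$ contains some
$x\geq e$ with $x(0)>e$. The polar $H^\perp$ is an ideal meeting $H$ trivially,
so it is trivial, and $x(0)\wedge h>e$ for some $h\in H^+$. Thus $N$ contains a
nontrivial element of $H^{Z_n}$ supported at $0$. Conjugating by constant
elements and shifting, we get $H^{Z_n}\subseteq N$. So $\bX$ is subdirectly
irreducible, with hull $\bG^{Z_n}$. The term
$w(x_1^{-1}\lambda(x_1),\dots,x_s^{-1}\lambda(x_s))$ is a law of $\bX$, since
its arguments lie in $H^{Z_n}$. It is not a law of $\bG^{Z_n}$, where the
arguments take arbitrary values at $0$. So $V(\bX)$ is not generated by kites.

Now assume (1) and (2). Let $\bX=(\bL,\lambda,\mu)\in\V_f$ be subdirectly
irreducible, with hull $\bG^S$, so that $\bG\in f(S)$. We must show that
$\bG^S\in V(\bX)$. For paths and rays this follows from Lemma~\ref{lem:local}.
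For $S=Z_1$ we have $\bX=\bG^S$, and $S=Z_0$ is excluded by (1). So let $S=Z_n$
with $n\geq2$.

Choose a minimal prime $Q$ of $\bL$ that does not contain the least nontrivial
invariant ideal. Suppose $\lambda^m(Q)=Q$ for some $0<m<n$. Then $\lambda^m$
induces an automorphism of finite order of the chain of left cosets of $Q$, and
this must be the identity. So $Q$ contains $\delta(y)=y^{-1}\lambda^m(y)$ for
every $y$. Since $z^{-1}\delta(y)z=\delta(yz)\delta(z)^{-1}$, it contains the
nontrivial invariant ideal $N_m$ from the proof of Lemma~\ref{lem:key}. This
contradicts the choice of $Q$.

Thus Lemma~\ref{lem:tower} applies. Let $\mathbf{C}$ be the convex
$\ell$-subgroup generated by the element $x$ it provides. The subgroups
$C,\lambda(C),\dots,\lambda^{n-1}(C)$ are pairwise orthogonal, so they generate
a subalgebra of $\bX$ isomorphic to $\mathbf{C}^{Z_n}$. Hence $\mathbf{C}$ lies
in the variety $\W=f_{V(\bX)}(Z_n)$. Let $R$ be the join of all convex
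$\ell$-subgroups of $\bL$ that belong to $\W$. It is nontrivial and invariant
under all automorphisms of $\bL$, and it belongs to $\W$ by
Proposition~\ref{prop:lg}(6). Its projection to a coordinate is therefore a
nontrivial ideal of $\bG$ belonging to $\W$. So the monolith of $\bG$ is in
$\W$. By (2), $\bG\in\W$, that is, $\bG^{Z_n}\in V(\bX)$.
\end{proof}

Condition (2) holds for $\var{Ab}$. So every nontrivial subvariety of
$\var{P\Psi MV}$ that has commutative upper parts, and in which
$x\mapsto x^{\sim\sim}$ has finite order, is generated by kites. Condition (2)
fails for the integer Heisenberg group, ordered lexicographically with its
centre as the monolith. So without commutativity there are exceptions of every
finite order $n\geq2$.

\section{Perspectives}

By Theorem~\ref{thm:all}, the only ingredient missing from a description of
$\Lambda(\var{K})$ in terms of varieties of $\ell$-groups is
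$\Lambda(\var{LGA})$. We have not determined that lattice. It is large even over
Abelian $\ell$-groups, as a familiar kind of example shows. For real $s>1$,
equip $\mathbb{R}$ with multiplication by $s$. For positive integers $p,q$, this
algebra satisfies $\lambda(|x|)^q\geq|x|^p$ exactly when $s\geq p/q$, while no
nontrivial kite satisfies such an inequality with $p>q$. So there are continuum
many varieties with trivial profile. The next proposition narrows the problem.

\begin{prop}
Let $\U\subseteq\var{LGA}$ be a variety. Either $\U$ contains every Abelian
member of $\var{LGA}$, or there is $k\geq1$ such that $\lambda^k$ fixes every
minimal prime subgroup of every member of $\U$.
\end{prop}

\begin{proof}
If $\mathbb{Z}^{Z_0}\in\U$, then $\var{Ab}\subseteq f_\U(Z_n)$ for all $n$, and
the first alternative holds by Lemma~\ref{lem:hull}. Otherwise some law $t$ of
$\U$ fails in $\mathbb{Z}^{Z_0}$. With $d\geq1$ as in the proof of
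Lemma~\ref{lem:local}, it fails on arguments supported in $[-d,d]$.

Suppose a member of $\U$ has an element $x>e$ whose images $\mu^j(x)$, for
$|j|\leq2d$, are pairwise orthogonal. Then $y\mapsto\prod_j\mu^j(x)^{y(j)}$
embeds in it the $\ell$-group of elements of $\mathbb{Z}^{Z_0}$ supported in
$[-2d,2d]$. On our arguments this embedding commutes with all words in
$\lambda,\mu$ of length at most $d$. So $t$ fails in that member, a
contradiction. By Lemma~\ref{lem:tower}, every orbit of minimal primes has at
most $4d$ elements, and $k=(4d)!$ works.
\end{proof}

In the Abelian case, what remains is therefore to classify the varieties
generated by automorphisms of finite subdirect products of totally ordered
groups. We leave this problem open.

\end{document}
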